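\documentclass[10pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\g}{\lie g}
\newcommand{\kk}{\lie k}
\newcommand{\q}{\lie q}
\newcommand{\n}{\lie n}
\newcommand{\s}{\lie s}
\newcommand{\K}{\mathcal K}
\newcommand{\E}{\mathcal E}
\newcommand{\I}{\mathcal I}
\newcommand{\D}{\mathsf D}
\newcommand{\dd}{\mathsf d}
\newcommand{\inv}{^{-1}}
\newcommand{\cyc}{\sum_{\mathrm{cyc}}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}

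\begin{document}
\title{The theorem of Drinfel$'$d for non-integrable Dirac Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The integrable Dirac homogeneous spaces of a Dirac Lie group are classified without assuming that the group is integrable. For complex semisimple groups we then list all homogeneous spaces that can be integrable while the group is not. For compact simple groups, the only such spaces of positive dimension are, locally, the spheres.
\end{abstract}

\tableofcontents

\section{Introduction}
A \emph{Poisson homogeneous space} of a Poisson Lie group $G$ is a quotient $G/H$ with a Poisson structure for which the action is a Poisson map. By a theorem of \cite{Dr93}, these spaces correspond to certain Lagrangian subalgebras of the double $\g\times\g^*$.

\cite{Jo11} extended this theorem to Dirac geometry. In her terminology, which we keep, a \emph{Dirac structure} is any Lagrangian subbundle of $TM\oplus T^*M$, and integrability is an additional property. Her main theorem has two parts. The first holds for every Dirac Lie group $(G,\D_G)$ and identifies the homogeneous Dirac structures on $G/H$ with certain $H$-invariant Lagrangian subspaces $\lie D\subseteq\g\times\g^*$. The second says that, \emph{if $\D_G$ is integrable}, the integrable ones correspond to subalgebras.

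There are versions of the correspondence for Poisson groupoids \citep{LWX98}, for Dirac groupoids \citep{Jo10}, for multiplicative Manin pairs \citep{Ro14,Me17} and for Poisson $2$-groups \citep{LL25}. All of them determine the integrable homogeneous spaces under the assumption that the acting object is integrable. \cite{KM04} allow the Jacobi identity to fail, but prescribe the failure on both the group and the space by one element of $\wedge^3\g$.

\medskip

In this paper we remove the assumption. We attach to each Dirac Lie group a $G$-module $J$ of trivectors, its \emph{Jacobi module}. For connected $G$, it is computed from the cobracket by linear algebra. A homogeneous Dirac structure is integrable if and only if $\lie D$ is closed under the bracket and $J$ vanishes on the projection of $\lie D$ to $\g^*$ (Theorem \ref{main}). If $\D_G$ is integrable, then $J=0$ and this is the theorem of \cite{Jo11}.

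The criterion leads to a second question. On which homogeneous spaces can it be satisfied with $J\neq0$? On all others, the integrability of the group \emph{follows} from that of the space, and the classical correspondence already gives every integrable structure. We answer this question for all subgroups of all connected complex semisimple groups (Theorem \ref{classification}). For a simple group of rank at least three, the exceptions are locally the equivariant quotients of the following spaces: the cones over cominuscule varieties and orthogonal Grassmannians, the minimal nilpotent orbits, the complex spheres, and the spaces of pairs of independent vectors. For a compact simple group, only the spheres remain (Corollary \ref{compact}). For non-compact real groups we prove that the list is necessary, but we do not decide which of its real forms occur.

The proof requires knowing which non-trivial submodules of $\wedge^3\g$ induce the zero trivector field on $G/H$. The corresponding problem for the \emph{invariant} trivector on adjoint orbits was studied by \cite{GP94}. We use the description of $\wedge\g$ due to \cite{Ko65,Ko04}, and the degeneration of subalgebras inside a Grassmannian, a method from the theory of spherical varieties (see \citealp{Br90}).

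\paragraph{Outline of the paper}
Section \ref{sec:gen} collects what we need about Dirac structures. The Jacobi module is constructed in Section \ref{sec:groups}, and the integrability criterion is proved in Section \ref{sec:hom}. Section \ref{sec:ss} treats semisimple groups.

\paragraph{Notations and conventions}
Lie groups are real or complex. In the complex case, all subgroups and structures are holomorphic. We trivialize $TG$ and $T^*G$ by left translations. Elements of $\wedge^kV$ are viewed as alternating forms on $V^*$, and $K^\circ$ is the annihilator of $K\subseteq V$. The symbol $\cyc$ denotes the sum over the cyclic permutations of three arguments.

\section{Generalities on Dirac structures}\label{sec:gen}
Every Lagrangian subspace of $V\times V^*$ has the form
\[L(K,w)=\{(v,\xi)\mid \xi\in K^\circ,\ v+K=w(\xi,\cdot)\}\]
for a unique subspace $K\subseteq V$ and a unique $w\in\wedge^2(V/K)$. Its forward image under a linear surjection $f$ is $L(fK,fw)$. A submersion between Dirac manifolds is \emph{forward Dirac} if its tangent maps carry one structure to the other in this sense.

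A Dirac structure $\D$ is \emph{integrable} if its Courant tensor $T_\D(e_1,e_2,e_3)=\langle[e_1,e_2],e_3\rangle$ vanishes \citep{Co90}. On sections $e_i=(X_i,\alpha_i)$ of $\D$, it is given by
\begin{equation}\label{courant}
T_\D(e_1,e_2,e_3)=\cyc\Bigl(\alpha_3([X_1,X_2])+X_1(\alpha_2(X_3))\Bigr).
\end{equation}

\section{Dirac Lie groups}\label{sec:groups}
\subsection{Definitions}
A Dirac structure $\D_G$ on $G$ is \emph{multiplicative}, and $(G,\D_G)$ is a \emph{Dirac Lie group}, if the multiplication is forward Dirac. Its tangent map at $(g,h)$ is $(x,y)\mapsto\Ad_{h\inv}x+y$. Hence multiplicativity means that $\D_G(g)=L(\g_0,C(g))$, where $\g_0$ is an $\Ad$-invariant ideal and $C:G\to\wedge^2(\g/\g_0)$ satisfies
\begin{equation}\label{cocycle}
C(gh)=\Ad_{h\inv}C(g)+C(h)
\end{equation}
(see \citealp{Or08,Jo11}).

Set $\lie p_1=\g_0^\circ$, $\delta=d_eC$, and $[\xi,\eta](x)=\delta(x)(\xi,\eta)$ for $\xi,\eta\in\lie p_1$. For $b_i=(x_i,\xi_i)\in\g\times\lie p_1$, put
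\[\chi(b_1,b_2,b_3)=\cyc\Bigl(\xi_3([x_1,x_2])+\delta(x_1)(\xi_2,\xi_3)\Bigr).\]
The equation $\langle[b_1,b_2],b_3\rangle=\chi(b_1,b_2,b_3)$ defines a bracket on $\g\times\lie p_1$ with values in $\g/\g_0\times\g^*$. If $\D_G$ is integrable, it induces the Lie bracket of the double $\g/\g_0\times\lie p_1$. In general, it need not even factor through this quotient.

\subsection{The Jacobi module of a Dirac Lie group}
Fix a linear section $j:\g/\g_0\to\g$ and write $w^\sharp\xi=j(w(\xi,\cdot))$ for $w\in\wedge^2(\g/\g_0)$. Since $(\ad_yw)(\xi,\eta)=\eta([y,w^\sharp\xi])-\xi([y,w^\sharp\eta])$, we have for all $y_i\in\g$ and $\xi_i\in\lie p_1$
\begin{equation}\label{adw}
\cyc(\ad_{y_1}w)(\xi_2,\xi_3)=\cyc\xi_3\bigl([y_1,w^\sharp\xi_2]+[w^\sharp\xi_1,y_2]\bigr).
\end{equation}
Define $\tau:G\to\wedge^3(\g/\g_0)$ by
\[\tau(g)(\xi_1,\xi_2,\xi_3)=\cyc\Bigl(\delta(u_1)(\xi_2,\xi_3)-\xi_3([u_1,u_2])\Bigr),\qquad u_i=C(g)^\sharp\xi_i.\]

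A Lagrangian subspace $\lie D=L(\kk,\rho)\subseteq\g\times\g^*$ with $\g_0\subseteq\kk$ defines a Dirac structure $\D'$ on $G$ by
\begin{equation}\label{Dprime}
\D'(g)=L(\kk,\rho+C(g)),
\end{equation}
where $C(g)$ is taken modulo $\kk$. It is spanned by the sections $\tilde b=(x+C^\sharp\xi,\xi)$ with $b=(x,\xi)\in\lie D$.

\begin{lemma}\label{tensor}
For $b_i=(x_i,\xi_i)\in\lie D$ and $g\in G$,
\[T_{\D'}(\tilde b_1,\tilde b_2,\tilde b_3)(g)=\chi(b_1,b_2,b_3)+\tau(g)(\xi_1,\xi_2,\xi_3).\]
\end{lemma}
\begin{proof}
Let $Z_i$ be the vector field given by the map $z_i=x_i+u_i:G\to\g$. Then $[Z_1,Z_2]$ is given by $[z_1,z_2]+Z_1(u_2)-Z_2(u_1)$. As $\xi_k(u_i)=C(\xi_i,\xi_k)$, formula \eqref{courant} becomes
\[\cyc\bigl(\xi_3([z_1,z_2])+(Z_1C)(\xi_2,\xi_3)\bigr).\]
Differentiating \eqref{cocycle} in $h$ gives $Z_1C=\delta(z_1)-\ad_{z_1}C$. It remains to apply \eqref{adw} and the identity $[z_1,z_2]-[z_1,u_2]-[u_1,z_2]=[x_1,x_2]-[u_1,u_2]$.
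\end{proof}

\begin{definition}
Let $J_0=(\g/\g_0)\wedge\delta(\g_0)$. The \emph{Jacobi module} of $(G,\D_G)$ is
\[J=J_0+\operatorname{span}\tau(G)\subseteq\wedge^3(\g/\g_0).\]
\end{definition}

The next proposition extends the multiplicativity of the Jacobiator, which is known when $\delta(\g_0)=0$ \citep{LW90,Jo11}.

\begin{proposition}\label{jacobi}
The space $J$ is $G$-invariant and independent of $j$. If $G$ is connected, $J$ is the $\g$-submodule generated by $J_0$ and the trivectors
\begin{equation}\label{cojacobi}
(\xi_1,\xi_2,\xi_3)\longmapsto\cyc\delta\bigl(\delta(x)^\sharp\xi_1\bigr)(\xi_2,\xi_3),\qquad x\in\g.
\end{equation}
\end{proposition}
If $\delta(\g_0)=0$, then \eqref{cojacobi} equals $\cyc[\xi_1,[\xi_2,\xi_3]](x)$.
\begin{proof}
By \eqref{cocycle}, $\delta(\Ad_gx)=\Ad_g(\delta(x)-\ad_xC(g))$. The last term vanishes for $x\in\g_0$, so $J_0$ is invariant.

Apply Lemma \ref{tensor} with $\lie D=\g_0\times\lie p_1$. It shows that the pullback of $T_{\D_G}(g)$ under any linear section of $\D_G(g)\to\lie p_1$ equals $\tau(g)$ modulo $J_0$. Thus $J$ does not depend on $j$.

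Now take $\lie D=L(\g_0,\Ad_hC(h))$. By \eqref{cocycle}, $\D'$ is then the pullback of $\D_G$ under right translation by $h$, and the lemma yields
\[\Ad_h\tau(gh)\equiv\Ad_h\tau(h)+\tau(g)\pmod{J_0}.\]
So $\tau$ is a cocycle modulo $J_0$, and $J$ is invariant. Finally, \eqref{cojacobi} is $d_e\tau(x)$, and a cocycle on a connected group takes its values in any submodule containing the image of its derivative at $e$.
\end{proof}

\section{Dirac homogeneous spaces}\label{sec:hom}
\subsection{Definition and properties}
Let $H\subseteq G$ be a closed subgroup and $q:G\to G/H$ the projection. A Dirac structure $\D_{G/H}$ is \emph{homogeneous} if the action $G\times G/H\to G/H$ is forward Dirac. We use the following results of \citet[Section 4]{Jo11}, whose proofs apply without change in the holomorphic case.

The map $\D_{G/H}\mapsto\lie D=(T_eq)^*\D_{G/H}(eH)$ is a bijection from the homogeneous Dirac structures onto the subspaces $\lie D=L(\kk,\rho)$ such that
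\begin{equation}\label{invariance}
\g_0+\lie h\subseteq\kk,\qquad \Ad_h\kk=\kk,\qquad \Ad_{h\inv}\rho=\rho+C(h)\quad\text{for all }h\in H.
\end{equation}
The pullback $q^*\D_{G/H}$ is the structure $\D'$ of \eqref{Dprime}, and it is integrable if and only if $\D_{G/H}$ is.

We call $\kk$ the \emph{characteristic subspace} of $\D_{G/H}$. It equals $\lie h$ exactly when $\D_{G/H}$ is the graph of a bivector field.

\subsection{Integrable Dirac homogeneous spaces}
\begin{theorem}\label{main}
Let $(G,\D_G)$ be any Dirac Lie group and $H$ a closed subgroup. The map $\D_{G/H}\mapsto\lie D$ is a bijection from the \emph{integrable} homogeneous Dirac structures on $G/H$ onto the Lagrangian subspaces $\lie D=L(\kk,\rho)$ that satisfy \eqref{invariance} and
\begin{enumerate}
\item[(i)] $[\lie D,\lie D]\subseteq\lie D/(\g_0\times\{0\})$, that is, $\chi$ vanishes on $\lie D$;
\item[(ii)] every element of $J$ vanishes on $\kk^\circ$.
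\end{enumerate}
In this case $\kk$ is a subalgebra of $\g$.
\end{theorem}
\begin{proof}
Since $\tau(e)=0$, Lemma \ref{tensor} shows that $\D'$ is integrable if and only if (i) holds and every $\tau(g)$ vanishes on $\kk^\circ$. For $x\in\g_0$ we have $\chi((x,0),b_2,b_3)=\delta(x)(\xi_2,\xi_3)$. So (i) implies that $J_0$ vanishes on $\kk^\circ$, which proves the equivalence. The last claim follows from $\chi((x,0),(y,0),b_3)=\xi_3([x,y])$.
\end{proof}

If $\D_G$ is integrable, the theorem applied to $H=\{e\}$ and $\D_{G/H}=\D_G$ gives $J=0$. Condition (ii) is then empty.

\begin{example}
Let $G=\mathbb R^n$ and $\g_0=0$. A multiplicative structure is an arbitrary skew-symmetric bracket on $\g^*$. Condition (i) says that $\kk^\circ$ is closed under this bracket and that $\rho$ is a $2$-cocycle on it. Condition (ii) says that the Jacobi identity holds on $\kk^\circ$. In particular, (ii) cannot be omitted.
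\end{example}

\section{The case of a semisimple Dirac Lie group}\label{sec:ss}
\subsection{The classification}
\begin{definition}\label{large}
A subalgebra $\kk$ of a complex semisimple Lie algebra $\g$ is \emph{large} if there is an ideal $\s\subseteq\g$ such that $\kk$ contains, up to an automorphism of $\s$, one of the following subalgebras of $\s$.
\begin{enumerate}
\item[(1)] For $\s$ simple of rank $\geq2$: the derived algebra of a proper parabolic subalgebra with abelian nilradical.
\item[(2)] For $\s$ simple of rank $\geq2$: the centralizer of a long root vector.
\item[(3)] For $\s=\lie{so}_m$, $m\geq7$: the annihilator of $\wedge^kU$, where $U\subseteq\C^m$ is isotropic of dimension $k\geq1$.
\item[(4)] For $\s=\lie{so}_m$, $m\geq4$: the subalgebra $\lie{so}_{m-1}$.
\item[(5)] For $\s=\lie{sl}_m$: the matrices that vanish on a given $2$-plane if $m\geq4$, and those that act on it as scalars if $m=3$.
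\item[(6)] For $\s=\lie{sl}_2\oplus\lie{sl}_2$: a three-dimensional subalgebra lying between a Borel subalgebra and its nilradical.
\item[(7)] For $\s=\lie{sl}_2\neq\g$: a Borel subalgebra.
\end{enumerate}
\end{definition}

\begin{theorem}\label{classification}
Let $G$ be a connected complex semisimple Lie group and $\kk\subseteq\g$ a subalgebra. The following are equivalent.
\begin{enumerate}
\item[(a)] Some non-integrable multiplicative Dirac structure on $G$ has an integrable Dirac homogeneous space with characteristic subspace $\kk$.
\item[(b)] $\kk$ is large.
\end{enumerate}
If $\kk$ is large and is the Lie algebra of a closed subgroup $H$, the space in \textup{(a)} can be taken to be $G/H$, with a Poisson structure. If $G$ is a connected real semisimple group, \textup{(a)} implies that $\kk_\C$ is large.
\end{theorem}

\begin{corollary}\label{compact}
Let $G$ be compact, connected and semisimple, and let $\kk$ be a subalgebra containing no non-zero ideal of $\g$. Then \textup{(a)} holds if and only if
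\[(\g,\kk)\simeq\bigl(\lie{so}(m)\oplus\g',\ \lie{so}(m-1)\oplus\kk'\bigr)\quad\text{for some }m\geq4.\]
\end{corollary}

The proofs are completed in Subsection \ref{sub:end}. We first translate (a) into linear algebra.

Identify $\g^*$ with $\g$ by an invariant form $\langle\cdot\,,\cdot\rangle$. For $r\in\wedge^2\g$, define $R\in\End\g$ by $\langle Ra,b\rangle=r(a,b)$ and put
\[Y(r)(a,b,c)=\cyc\langle[Ra,Rb],c\rangle.\]
This is a fixed non-zero multiple of the Schouten bracket $[r,r]$. Let $Y(r)'$ be its component in the sum of the non-trivial irreducible submodules of $\wedge^3\g$.

Let $\K(\kk)$ be the largest submodule of $\wedge^3\g$ whose elements vanish on $\kk^\perp$. We have $\K(\kk)\subseteq\K(\kk')$ if $\kk'$ contains $\kk$, and also if $\kk'$ is a limit of conjugates of $\kk$.

\begin{lemma}\label{reduction}
Let $G$ be a connected real or complex semisimple group. If \textup{(a)} holds, then $0\neq Y(r)'\in\K(\kk)$ for some $r$. Conversely, if $Y(r)$ lies in $\K(\kk)$ and is not invariant, then \textup{(a)} holds on $G/H$ for every closed subgroup $H$ that normalizes $\kk$ and satisfies $\lie h\subseteq\kk$.
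\end{lemma}
\begin{proof}
Let $j$ identify $\g/\g_0$ with the complementary ideal. By Whitehead's lemma, the solutions of \eqref{cocycle} are the maps $C(g)=\Ad_{g\inv}r-r$. Then $\delta(x)=-\ad_xr$ and $J_0=0$, and \eqref{adw} gives
\[\tau(g)=Y(r)-\Ad_{g\inv}Y(r).\]
Thus $J$ is generated by $Y(r)'$, and $\D_G$ is integrable exactly when $Y(r)'=0$. The first claim follows from Theorem \ref{main}(ii).

For the converse, take $\g_0=0$ and $\lie D=L(\kk,r\bmod\kk)$. This subspace satisfies \eqref{invariance} and (ii). On it, \eqref{adw} gives $\chi(b_1,b_2,b_3)=-Y(r)(\xi_1,\xi_2,\xi_3)=0$.
\end{proof}

\subsection{Trivectors on a simple Lie algebra}
Until the end of Subsection \ref{sub:arbitrary}, $\g$ is complex simple of rank $n\geq2$. Fix Cartan and Borel subalgebras $\lie t\subseteq\lie b$ and root vectors $e_\beta$. We use the notation of Bourbaki for roots, with $n\geq3$ in type $B_n$ and $n\geq4$ in type $D_n$.

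Let $\theta$ be the highest root, and let $S_\theta$ be the set of simple roots not orthogonal to it. In type $A_n$, $S_\theta=\{\alpha_1,\alpha_n\}$. Otherwise $S_\theta$ is a single root, whose coefficient in $\theta$ is $2$. The other simple roots span the root system $\theta^\perp$. Let the $\theta_i$ be the highest roots of its irreducible components.

For $x\in\g$ and a bilinear form $B$ on $\g$, put
\[\dd x(a,b)=\langle x,[a,b]\rangle,\qquad \Psi(B)(a,b,c)=\cyc B([a,b],c).\]
Then $\Psi(x\otimes y)=\dd x\wedge y$ and $\Psi(\dd x)=0$. For a Lie algebra of matrices, we also put
\[s_3(a,b,c)=\cyc a[b,c],\qquad B_x(a,b)=\tfrac12\tr\bigl(x(ab+ba)\bigr),\]
so that $\Psi(B_x)=\tr(x\,s_3)$. Let $E=\End V$ if $\g=\lie{sl}(V)$, and let $E$ be the space of self-adjoint endomorphisms if $\g=\lie{sp}(V,\omega)$. Its traceless part $E_0$ is irreducible.

We use two known decompositions.
\begin{itemize}
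\item By \cite{Ko65} and \citet[Section 0.3]{Ko04}, $\wedge^3\g=\mathsf C_3\oplus\operatorname{im}\Psi$, where $\mathsf C_3$ is an eigenspace of the Casimir operator. It is multiplicity free, and its highest weight lines are the $\wedge^3\lie a$ for the three-dimensional abelian ideals $\lie a$ of $\lie b$.
\item Write $M_\lambda$ for an irreducible module of lowest weight $-\lambda$. Then (see \citealp[Table 5]{OV90})
\[\wedge^2\g=\dd\g\oplus\bigoplus_{\alpha\in S_\theta}M_{2\theta-\alpha},\qquad S^2\g=M_{2\theta}\oplus\I,\qquad \I=\I_0\oplus\bigoplus_iM_{\theta+\theta_i}.\]
Here $\I_0=\{B_x\mid x\in E\}$ in types $A$ and $C$, and $\I_0=\C\langle\cdot\,,\cdot\rangle$ otherwise.
\end{itemize}
It follows that $\wedge^3\g$ is multiplicity free. We can therefore determine $\K(\kk)$ one irreducible summand at a time.

Put $\E=\Psi(\I_0)$, except for $\lie{sl}_3$ and $\lie{sl}_4$, where $\E$ is defined to be the line of invariants. In all cases $\E$ contains the invariants, and its non-zero weights are roots.

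\begin{lemma}\label{bianchi}
If $Y(r)\in\E$, then $Y(r)$ is invariant.
\end{lemma}
\begin{proof}
Only $\lie{sl}(V)$ with $\dim V\geq5$ and $\lie{sp}(V)$ with $\dim V\geq4$ have to be considered. We use the trace form. Suppose that $Y(r)=\tr(x\,s_3)$ with $x\in E$ not scalar, and put $F(a)=[Ra,x]\in E_0$. The identity $[r,[r,r]]=0$ reads
\[\sum_{i=0}^3(-1)^i\tr\bigl(F(a_i)\,s_3(a_0,\dots,\widehat{a_i},\dots,a_3)\bigr)=0.\]
Let $a_0\in\g$ have rank one, and let $p\in E$ be an idempotent of rank two with $pa_0=a_0p=0$. Take for $a_1,a_2,a_3$ a standard basis $e,f,h$ of $\g\cap p\g p\simeq\lie{sl}_2$. Then $s_3(a_1,a_2,a_3)=3p$ and $s_3(a_0,a_i,a_k)=0$. Hence
\begin{equation}\label{test}
\tr(F(a_0)p)=0.
\end{equation}

\emph{Step 1: $F(a)=[y,a]+\lambda a$ for some $y\in E_0$ and $\lambda\in\C$, with $\lambda=0$ for $\lie{sp}(V)$.}

For $\lie{sl}(V)$, write $a_0=v\otimes\xi$ with $\xi(v)=0$. Let $p_1=w\otimes\eta$ with $\xi(w)=\eta(v)=0$ and $\eta(w)=1$. Since $\dim V\geq5$, we can extend $p_1$ to three mutually orthogonal idempotents $p_i$ of rank one with $p_ia_0=a_0p_i=0$. Applying \eqref{test} to their pairwise sums gives $\eta(F(a_0)w)=0$. Therefore
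\[F(a_0)\in(v\otimes V^*+V\otimes\xi)\cap\g=[\g,a_0].\]
So $F$ induces a holomorphic vector field on the projectivized orbit of $a_0$, which is the variety of point-hyperplane flags. Every such field comes from some $y\in\g$ \citep{De77}. All points of the orbit are then eigenvectors of $F-\ad_y$. As the orbit is connected and spans $\g$, this operator is scalar.

For $\lie{sp}(V)$, write $a_0=\omega(v,\cdot)v$. By \eqref{test}, the skew form $\omega(F(a_0)\cdot\,,\cdot)$ vanishes on every symplectic plane in $v^\perp$, hence on $v^\perp$. Under $E\simeq\wedge^2V$ this means $v\wedge F(a_0)=0$. By exactness of the Koszul complex, there is $y\in\End V$ with
\[F(a_0)=\omega(v,\cdot)yv-\omega(yv,\cdot)v\quad\text{for all }v.\]
Since $\tr F(a_0)=0$, we get $\omega(v,yv)=0$. Thus $y\in E$ and $F(a_0)=[y,a_0]$. We may replace $y$ by its traceless part.

\emph{Step 2: $F=0$.}

For $u\in E_0$ and $a=[x,u]\in\g$, we have $\tr(F(a)u)=\tr(Ra\cdot a)=0$. By Step 1 this gives $\tr([x,u][u,y])=0$.

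Take $u$ in the orbit of a highest weight vector of $E_0$. That is, $u=v\otimes\xi$ with $\xi(v)=0$, respectively $u=\omega(v,\cdot)w-\omega(w,\cdot)v$ with $\omega(v,w)=0$. Then $u^2=0$, and $uxu$ equals $\tr(xu)u$, respectively $\frac12\tr(xu)u$. Hence $\tr(xu)\tr(yu)=0$. The orbit is irreducible and spans $E_0$, and $x$ is not scalar, so $y=0$. For $\lie{sl}(V)$, the equality $\lambda\tr(ax)=\tr([Ra,x]x)=0$ then gives $\lambda=0$.

\emph{Step 3: a contradiction.}

By Step 2, the image of $R$ lies in the centralizer $\g_x$, and so $R$ vanishes on $\g_x^\perp$. Let $a\in\g_x^\perp$. Then $Y(r)(a,b,c)=0$ for all $b,c\in\g$. On the other hand, $Y(r)(a,b,c)=\tr(Zc)$ with
\[Z=(xa+ax)b-b(xa+ax)+abx-xba\in\g.\]
Thus $Z=0$. For $b=v\otimes\xi\in\g$ we obtain
\begin{equation}\label{rankone}
av\otimes\xi x=xv\otimes\xi a\quad\text{in }(V/\C v)\otimes(V^*/\C\xi).
\end{equation}

For $\lie{sp}(V)$, this says $av\otimes xv+xv\otimes av=0$ modulo $v$. A generic $v$ is therefore an eigenvector of $a$, and $a=0$.

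For $\lie{sl}(V)$, choose $v_0$ and $\xi_0$ with $\xi_0(v_0)=0$ that are not eigenvectors of $x$. By \eqref{rankone}, $v_0$ is an eigenvector of some $a'=a-\mu x$, and $a'$ also satisfies \eqref{rankone}. Hence every $\xi\in v_0^\circ$ is an eigenvector of $a'$. If such a $\xi$ is not an eigenvector of $x$, then \eqref{rankone} shows that $a'$ is scalar on $\ker\xi$. Using two such hyperplanes, we see that $a'$ is scalar.

In both cases $\dim\g_x^\perp\leq1$. This is impossible, since $\g_x\neq\g$ and a simple Lie algebra of rank $\geq2$ has no subalgebra of codimension one.
\end{proof}

\subsection{Subalgebras normalized by a Borel subalgebra}
Let $S$ be a non-empty set of simple roots. Define $t_S\in\lie t$ by $\alpha(t_S)=1$ for $\alpha\in S$ and $\alpha(t_S)=0$ for the other simple roots, and put $\deg\beta=\beta(t_S)$. The corresponding parabolic subalgebra is $\q_S=\lie l\oplus\n$, with nilradical $\n=\q_S^\perp=\n_1\oplus\n_2\oplus\cdots$. Since $\n_1$ generates $\n$, every root of degree $\geq2$ is a sum of two roots of $\n$.

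Let $\lie i_S$ be the ideal of $\q_S$ generated by $[\lie l,\lie l]$. It is perfect. It equals $[\q_S,\q_S]$ if every root of $S$ has a neighbour outside $S$ in the Dynkin diagram.

We consider the sets $S$ up to diagram automorphisms. Call $S$ \emph{special} if one of the following holds:
\begin{itemize}
\item $\deg\theta=1$;
\item $S=S_\theta$;
\item $|S|=1$ in type $B_n$ or $D_n$, or $S=\{\alpha_{n-1},\alpha_n\}$ in type $D_n$.
\end{itemize}
The subalgebras (1)--(3) of Definition \ref{large} are exactly the $(\n\oplus\C t_S)^\perp$ with $S$ special. In type $A_n$ we also put $S_{12}=\{\alpha_1,\alpha_2\}$.

\begin{lemma}\label{components}
Assume that $\deg\theta\geq2$.
\begin{enumerate}
\item $\Psi(M_{2\theta})\not\subseteq\K(\q_S)$.
\item If $S\neq S_{12}$ in type $A$, and $S\neq S_\theta$ in the other types, then $\K(\q_S)\subseteq\Psi(\I)$.
\item Let $\{\beta,\gamma\}$ be Weyl conjugate to $\{\theta,\theta_i\}$, with $\gamma$ long, $\deg\beta\geq2$ and $\deg\gamma\geq1$. Then $\Psi(M_{\theta+\theta_i})\not\subseteq\K(\q_S)$.
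\end{enumerate}
\end{lemma}
\begin{proof}
1. Take $B=e_{-\theta}\otimes e_{-\theta}$ and $a,b\in\n$ with $[a,b]=e_\theta$. Then $\Psi(B)(a,b,e_\theta)=B(e_\theta,e_\theta)\neq0$.

2. A three-dimensional abelian ideal $\lie a$ of $\lie b$ has roots $\theta$, $\theta-\alpha$, and either $\theta-\alpha'$ or $\theta-\alpha-\alpha'$, where $\alpha\in S_\theta$ and $\alpha'$ is simple. If $\lie a\not\subseteq\n$, the second alternative holds, with $\deg\theta=2$ and $\alpha,\alpha'\in S$. This forces $S=S_{12}$ in type $A$ and $S=S_\theta$ otherwise. Hence $\lie a\subseteq\n$ for all $\lie a$. No lowest weight vector of $\mathsf C_3$ can then vanish on $\n$, so $\K(\q_S)\cap\mathsf C_3=0$.

Now let $B=e_{-\theta}\wedge e_{\alpha-\theta}\in M_{2\theta-\alpha}$. If $\deg(\theta-\alpha)\geq2$, choose $a,b\in\n$ with $[a,b]=e_{\theta-\alpha}$. Then $\Psi(B)(a,b,e_\theta)\neq0$. Otherwise $\deg\theta=2$ and $\alpha\in S$. We are then in type $A$, and may assume that $\alpha=\alpha_1$ and $S=\{\alpha_1,\alpha_k\}$ with $k\geq3$. The matrix units $e_{13},e_{3,n+1},e_{2,n+1}$ lie in $\n$, and $\Psi(B)$ is non-zero on them. Together with part 1, this proves the claim.

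3. A lowest weight vector $B$ of $M_{\theta+\theta_i}$ is invariant under the negative root vectors, which generate $\g$ from $e_\theta$. Hence $B(e_\theta,\cdot)\neq0$, that is, $B(e_\theta,e_{\theta_i})\neq0$. After conjugating $B$, we have $B(e_\beta,e_\gamma)\neq0$.

Write $\beta=\beta_1+\beta_2$ with roots of $\n$, ordered so that $(\gamma,\beta_1)=-(\gamma,\beta_2)\geq0$. Put $a=e_{\beta_1}$, $b=e_{\beta_2}$ and $c=e_\gamma$. Since $\gamma$ is long, $[c,a]=0$. If $(\gamma,\beta_1)=0$, then also $[b,c]=0$, and $\Psi(B)(a,b,c)=B([a,b],c)\neq0$.

If $(\gamma,\beta_1)>0$, then $a\in[\g,c]$. Every $B'\in\I$ satisfies $B'(c,c)=0$, because $c\otimes c$ generates $M_{2\theta}$. Differentiating, we get $B'(a,c)=0$. For $B'=b\cdot B$ this reads $B([b,c],a)=B([a,b],c)$. Hence $\Psi(B)(a,b,c)=2B([a,b],c)\neq0$.
\end{proof}

Let $\kk\neq\g$ be a subalgebra normalized by $\lie b$. It is an ideal of the parabolic subalgebra $\kk+\lie b$, which is therefore proper and equal to some $\q_S$. Being $\lie t$-stable, $\kk$ contains $e_{-\alpha}$ for all simple $\alpha\notin S$. Thus $\lie i_S\subseteq\kk\subseteq\q_S$.

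\begin{proposition}\label{stable}
In this situation, assume that $\g\neq\lie{sl}_3$ and $\K(\kk)\not\subseteq\E$. Then either $S=S_{12}$ in type $A$, or $S$ is special and $\kk^\perp\subseteq\n\oplus\C t_S$.
\end{proposition}
\begin{proof}
Suppose that the conclusion fails. For special $S$ we have $\lie i_S=[\q_S,\q_S]$, so $\kk^\perp$ is the sum of $\n$ and a subspace of the centre of $\lie l$. This leaves two cases.
\begin{enumerate}
\item[(I)] $S$ is neither special nor $S_{12}$.
\item[(II)] $S=\{\sigma,\sigma'\}$ is $\{\alpha_1,\alpha_n\}$ in type $A_n$ or $\{\alpha_{n-1},\alpha_n\}$ in type $D_n$, and $\kk^\perp$ contains a central element $t$ of $\lie l$ with $\sigma(t)\neq\sigma'(t)$.
\end{enumerate}
In both cases $\K(\kk)\subseteq\K(\q_S)\subseteq\Psi(\I)$ by Lemma \ref{components}. We show that $\K(\kk)$ contains no $\Psi(M_{\theta+\theta_i})$.

\emph{Case (I), types $A$, $C$, $E$, $F$.} Here $\theta^\perp$ is irreducible and $\theta_1$ is long. Since $S\not\subseteq S_\theta$, we have $\deg\theta_1\geq1$. Apply Lemma \ref{components}(3) to $(\theta,\theta_1)$.

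\emph{Types $B$ and $D$.} Here $|S|\geq2$. In $D_4$, we normalize a set of two end nodes to be $\{\alpha_3,\alpha_4\}$. The summands other than $M_{2\varepsilon_1}$ are excluded, in both cases, by Lemma \ref{components}(3). We take $(\beta,\gamma)=(\varepsilon_1+\varepsilon_3,\varepsilon_2\pm\varepsilon_4)$ if $n\geq4$, and $(\varepsilon_1,\varepsilon_2+\varepsilon_3)$ in $B_3$. In case (I), $M_{2\varepsilon_1}$ is excluded by $(\varepsilon_1+\varepsilon_{k+1},\varepsilon_1-\varepsilon_{k+1})$, where $\alpha_k$ is the first root in $S$. In each of these pairs $\beta$ involves all simple roots, and $\gamma$ involves a root of $S$.

\emph{Case (II).} The remaining summand contains a form $B$ with $B(e_\beta,e_\gamma)\neq0$, where $(\beta,\gamma)$ is $(\varepsilon_1-\varepsilon_n,\varepsilon_2-\varepsilon_{n+1})$ in type $A_n$ and $(\varepsilon_1-\varepsilon_n,\varepsilon_1+\varepsilon_n)$ in type $D_n$. These root vectors commute and lie in $\n$, and
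\[\Psi(B)(t,e_\beta,e_\gamma)=\pm(\sigma(t)-\sigma'(t))B(e_\beta,e_\gamma)\neq0.\]

\emph{Type $G_2$.} The set $S$ contains the short simple root, and it suffices to treat the case where it contains no other. The seven-dimensional orthogonal representation is then graded in degrees $-2,\dots,2$, with dimensions $1,2,1,2,1$. Let $v\neq0$ have degree $-2$. The form $B(a,b)=(av,bv)$ lies in $M_{\theta+\theta_1}$.

Take a basis $a,b$ of $\n_1$ and put $c=[a,b]$. We have $y^2v=0$ for all $y\in\n_1$, because $S^2\n_1$ has no $[\lie l,\lie l]$-invariants. So $w=abv=-bav=\frac12cv$, which is a non-zero vector of degree $0$ and hence not isotropic. We find
\[\Psi(B)(a,b,c)=2(cv,cv)+2(cav,bv)=10(w,w)\neq0.\]

We have shown that $\K(\kk)\subseteq\Psi(\I_0)$. This contradicts the hypothesis unless $\g=\lie{sl}_4$. For $\lie{sl}_4$, case (I) means that $S$ contains all simple roots, and $s_3(e_{12},e_{23},e_{34})=e_{14}$. In case (II), $t=\operatorname{diag}(t_1,t_2,t_2,t_4)$ with $t_2\neq0$, and $s_3(t,e_{12},e_{24})=-3t_2e_{14}$. So $s_3$ takes non-scalar values on $\kk^\perp$, and $\K(\kk)\subseteq\E$ here too.
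\end{proof}

\begin{remark}\label{injective}
When $S$ contains all simple roots, these computations show that $\Psi$ is non-zero on $M_{2\theta}$ and on each $M_{\theta+\theta_i}$. It is also injective on $\I_0$, as one sees in types $A$ and $C$ from the identity $s_3(e,f,h)=3p$ above. Thus $\Psi$ is injective on $S^2\g$.
\end{remark}

\subsection{Arbitrary subalgebras}\label{sub:arbitrary}
Let $\kk\neq\g$ be a subalgebra of a parabolic subalgebra $\q'\supseteq\lie b$, where $\q'=\g$ is allowed. By Borel's fixed point theorem, some sequence of conjugates of $\kk$ under the group of $\q'$ converges to a subalgebra $\kk_\infty\subseteq\q'$ normalized by $\lie b$. We call $\kk_\infty$ a \emph{limit} of $\kk$ and write $\kk_\infty+\lie b=\q_S$. Then
\[\K(\kk)\subseteq\K(\kk_\infty)\subseteq\K(\q_S).\]
The set $S$ is constrained as follows.
\begin{enumerate}
\item[$(*)$] If $\kk$ kills a non-zero vector of the irreducible module of highest weight $\lambda$, then $\lambda$ is orthogonal to all simple roots outside $S$.
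\end{enumerate}
Indeed, the vectors killed by $\kk_\infty$ then form a non-zero $\lie b$-stable subspace, which contains the highest weight vector.

\begin{lemma}\label{reductive}
For $\kk=\lie{gl}_n\subseteq\lie{sl}_{n+1}$ with $n\geq3$, and for $\kk=\g_2\subseteq\lie{so}_7$, we have $\K(\kk)\subseteq\E$.
\end{lemma}
\begin{proof}
In the first case, $(*)$ for the adjoint module gives $S\supseteq\{\alpha_1,\alpha_n\}$. So $\K(\kk)\subseteq\Psi(\I)$ by Lemma \ref{components}. The space $\kk^\perp$ is spanned by the $e_{1i}$ and $e_{i1}$, $i>1$. The symmetric form with $B(a,a)=a_{12}a_{43}-a_{13}a_{42}$ lies in $M_{\theta+\theta_1}$. Both non-trivial summands are excluded by
\[\Psi(B)(e_{12},e_{13},e_{41})=-1,\qquad s_3(e_{12},e_{13},e_{21})=-e_{13}.\]

In the second case, $\kk$ kills a spinor. So $\alpha_3\in S$ and $\K(\kk)\subseteq\K(\q_{\{\alpha_3\}})\subseteq\Psi(\I)$. Write $\g=\wedge^2V$. There are two non-trivial summands of $\I$.

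The first consists of the forms $B(a,b)=\nu(a\wedge b)$ with $\nu\in\wedge^4V^*$. Let $w_1,w_2,w_3$ span the isotropic subspace stabilized by $\q_{\{\alpha_3\}}$, and let $u$ be a unit vector orthogonal to them. On the elements $u\wedge w_i\in\n$, the form $\Psi(B)$ takes the value $\pm3\nu(u\wedge w_1\wedge w_2\wedge w_3)$. This excludes the first summand.

The second consists of the $B_x$ with $x$ symmetric and traceless. View $V$ as the complexified imaginary octonions. Then $\kk^\perp$ consists of the cross product operators $L_u=u\times\cdot$. For a quaternionic triple $i,j,k$, the operator $s_3(L_i,L_j,L_k)$ sends $i$ to $-2i$. On $\{i,j,k\}^\perp$ it equals $6L_iL_jL_k$, whose square is $36$. It is not scalar, which excludes the second summand.
\end{proof}

\begin{lemma}\label{perfect}
Let $\lie i$ be a perfect ideal of a Lie algebra $\q'$. If a sequence of subalgebras $\kk_\nu\subseteq\q'$ converges to $\kk_\infty\supseteq\lie i$, then $\kk_\nu\supseteq\lie i$ for large $\nu$.
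\end{lemma}
\begin{proof}
Let $\varphi_\nu$ be the projection along $\kk_\nu$ onto a fixed complement of $\kk_\infty$. These maps are uniformly bounded, and $\epsilon_\nu=\|\varphi_\nu|_{\lie i}\|$ tends to $0$. For $a,b\in\lie i$ we have $[a-\varphi_\nu a,b-\varphi_\nu b]\in\kk_\nu$. Since $\lie i$ is an ideal, it follows that
\[\varphi_\nu[a,b]=\varphi_\nu\bigl([\varphi_\nu a,b]+[a,\varphi_\nu b]\bigr)-\varphi_\nu[\varphi_\nu a,\varphi_\nu b]=O(\epsilon_\nu^2).\]
As $\lie i=[\lie i,\lie i]$, we get $\epsilon_\nu=O(\epsilon_\nu^2)$. So $\epsilon_\nu=0$ for large $\nu$.
\end{proof}

\begin{proposition}\label{simple}
Let $\g$ be simple of rank $\geq2$ and $\kk$ a subalgebra with $\K(\kk)\not\subseteq\E$. Then $\kk$ is large.
\end{proposition}
\begin{proof}
We may assume that $\kk\neq\g$, and we suppose first that $\g\neq\lie{sl}_3$. Choose $\q'$ minimal among the parabolic subalgebras containing $\kk$, and conjugate so that $\q'\supseteq\lie b$. The image of $\kk$ in $\q'/\operatorname{rad}\q'$ lies in no proper parabolic subalgebra, so it is semisimple (see \citealp[VIII, \S10]{Bo75}). Let $\kk_\infty\subseteq\q_S\subseteq\q'$ be a limit. Proposition \ref{stable} applies to it; in particular $|S|\leq2$.

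\emph{Case 1: $\q'=\q_S$, or $S=S_{12}$ and $\q'=\q_{\{\alpha_2\}}$.} Then $\lie i_S$ is an ideal of $\q'$, and $\kk\supseteq\lie i_S$ by Lemma \ref{perfect}. If $S=S_{12}$, then $\lie i_S$ is the subalgebra (5). Otherwise $\lie i_S=[\q',\q']$, so $\kk$ is an ideal of $\q'$. Hence $\kk=\kk_\infty$, which is large by Proposition \ref{stable}.

\emph{Case 2: $\q'\neq\g$ and Case 1 does not hold.} Then $|S|=2$ and $\g$ has type $A_n$ or $D_n$. Moreover $\q'=\lie{sl}_n\oplus\C\oplus\lie u$, where $n\geq3$ and $\lie u$ is an abelian ideal, irreducible under $\lie{sl}_n$, of dimension $n$ or $\binom n2$ respectively.

The image of $\lie i_S$ in $\lie{sl}_n$ has codimension $n$. By semicontinuity, the image of $\kk$ has codimension $m\leq n$. If $m>0$, then $SU(n)$ acts almost effectively by isometries on a connected manifold of dimension $m$. This gives $n^2-1\leq n(n+1)/2$, which is false. So $m=0$, and by the Levi--Malcev theorem we may assume that $\kk\supseteq\lie{sl}_n$.

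If $\kk\supseteq\lie u$, then $\kk$ contains the subalgebra (1). Otherwise $\kk\subseteq\lie{sl}_n\oplus\C$. In type $A$ this contradicts Lemma \ref{reductive}. In type $D$ it contradicts $\dim\q'/\kk_\infty\leq n<\binom n2$.

\emph{Case 3: $\q'=\g$.} Then $\kk$ is semisimple and non-zero.

Suppose that $S=S_{12}$. The algebra $\kk$ kills its own top exterior power, which is not $\g$-invariant. So it kills a non-zero vector in some non-trivial irreducible module, and also one in the dual module. By $(*)$, $S$ meets $\{\alpha_{n-1},\alpha_n\}$, so $n=3$. Since $\dim\kk\geq\dim\lie i_S=7$ and $\kk$ acts irreducibly on $\C^4$, it must be $\lie{sp}_4$. This is the subalgebra $\lie{so}_5\subseteq\lie{so}_6$, which is large.

Now let $S$ be special. If $\kk_\infty=\q_S$, the orbit of $\kk$ has dimension at most that of the orbit of $\kk_\infty$. Then $\kk$ would be parabolic, which it is not. Hence $\kk_\infty^\perp=\n\oplus\C t_S$, and $[\kk_\infty,t_S]=\n$ has codimension one in this space. By semicontinuity, $[\kk,x]$ has codimension at most one in $\kk^\perp$ for generic $x\in\kk^\perp$.

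In a compact form of the pair $(\g,\kk)$, the isotropy group is therefore transitive on the unit sphere. By the classification of two-point homogeneous spaces and their groups \citep{Wa52,Ti55}, $(\g,\kk)$ is one of
\[(\lie{so}_m,\lie{so}_{m-1}),\ (\lie{sl}_{n+1},\lie{gl}_n),\ (\lie{sp}_{2n},\lie{sp}_{2n-2}\oplus\lie{sp}_2)\ (n\geq3),\ (\lie f_4,\lie{so}_9),\ (\g_2,\lie{sl}_3),\ (\lie{so}_7,\g_2).\]
In the first pair $\kk$ is large, and in the second it is not semisimple. The last is excluded by Lemma \ref{reductive}. In the other three, $\kk$ kills a vector in the module of highest weight $\varpi_2$, $\varpi_4$, $\varpi_1$ respectively. By $(*)$, $S$ would not be special.

\emph{The case $\g=\lie{sl}_3$.} Here $\wedge^3\g$ has four non-trivial summands. They are $\Psi(M_{2\theta})$, the module $\{\Psi(B_x)\mid x\in E_0\}$, and two ten-dimensional modules. The latter are generated by $\wedge^3\lie r$, where $\lie r$ is the subalgebra (5) or its image under an outer automorphism.

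A subalgebra of $\lie{sl}_3$ that contains none of type (1) is conjugate into $\lie b$, $\lie{gl}_2$ or $\lie{so}_3$. Each of these has a limit inside $\lie b$; for the last two this holds because $\dim\lie i_S=5$ when $|S|=1$. So $\Psi(M_{2\theta})\not\subseteq\K(\kk)$ by Lemma \ref{components}(1).

Suppose that $\K(\kk)$ contains a ten-dimensional summand. Up to an automorphism, $\kk$ then meets every conjugate of the subalgebra (5) non-trivially. Thus $\kk+\C1$ contains a non-zero $v\otimes\xi$ for every $\xi\neq0$. This fails in $\lie{gl}_2$ and in $\lie{so}_3$. If $\kk\subseteq\lie b$, then $v$ is a multiple of the first basis vector $v_1$ for generic $\xi$. So $\kk+\C1\supseteq v_1\otimes V^*$, and $\kk$ contains the image of (5) under an outer automorphism.

In the remaining case, $s_3$ takes only scalar values on $\kk^\perp$. This fails for $\lie{gl}_2$, since $s_3(e_{12},e_{13},e_{21})=-e_{13}$. It fails for $\lie{so}_3$, since for diagonal $t\in\g$ the $(1,3)$ entry of $s_3(t,e_{12}+e_{21},e_{23}+e_{32})$ is $-2t_{22}$. If $\kk\subseteq\lie b$, then $e_{12},e_{13},e_{23}\in\kk^\perp$, and for $c\in\kk^\perp$ the matrices
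\[s_3(e_{12},e_{23},c)=c_{31}1+c_{32}e_{12}+c_{21}e_{23}-2c_{22}e_{13},\qquad s_3(e_{12},e_{13},c)=c_{31}e_{12}-c_{21}e_{13}\]
are scalar. So $c$ is upper triangular with $c_{22}=0$. Hence $\kk$ contains the centralizer of $e_{13}$.
\end{proof}

\subsection{Construction of the examples}
\begin{proposition}\label{examples}
If $\kk$ is a large subalgebra of a complex semisimple Lie algebra $\g$, there is $r\in\wedge^2\g$ such that $Y(r)$ lies in $\K(\kk)$ and is not invariant.
\end{proposition}
\begin{proof}
We may assume that $\kk$ is one of the subalgebras of Definition \ref{large} and, except in (7), that $\g=\s$.

In (1)--(3) we have $\kk^\perp=\n_1\oplus\n_2\oplus\C t_S$. For symmetric $B$ and $a\in\n_i$, $b\in\n_k$,
\[\Psi(B)(t_S,a,b)=B([a,b],t_S)+(i-k)B(a,b).\]
Hence $\Psi(B)\in\K(\kk)$ as soon as
\begin{equation}\label{suffices}
B'(\n_2,\kk^\perp)=0\quad\text{for all conjugates $B'$ of $B$.}
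\end{equation}

\emph{Cases (1) and (2).} Normalize the form by $(\theta,\theta)=2$. Let $x$ be regular nilpotent, choose $t$ with $[t,x]=x$, and put
\[r=\dd x+t\wedge x.\]
(With a long root vector in place of $x$, this formula gives the extended Jordanian $r$-matrix; see \citealp{KLM99}.) Then $R=D+R'$, where $D=\ad_x$ and $R'a=\langle t,a\rangle x-\langle x,a\rangle t$.

The part of $Y(r)$ quadratic in $R'$ lies in $\wedge^3(\C t+\C x)=0$. The mixed part is
\[\cyc\langle R'c,D[a,b]\rangle=-\cyc\langle x,c\rangle\langle x,[a,b]\rangle.\]
Expanding $D^2[a,b]$ shows that the part quadratic in $D$ is $\frac12\cyc\langle D[a,b],Dc\rangle$. Thus $Y(r)=\Psi(B)$ with
\[B(a,b)=\tfrac12\langle[x,a],[x,b]\rangle-\langle x,a\rangle\langle x,b\rangle.\]
The form $B$ is non-zero because $D^2$ has rank greater than one, and it has $t$-weight $2$. By Remark \ref{injective}, $Y(r)$ is not invariant.

In case (1), $\n_2=0$. In case (2), $\n_2=\C e_\theta$ and $\kk^\perp=[\g,e_\theta]$. Every conjugate $e$ of $e_\theta$ satisfies $[e,[e,x]]=-2\langle e,x\rangle e$, so $B(e,e)=0$. Differentiating along the orbit gives \eqref{suffices}.

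\emph{Cases (3) and (4).} Let $p$ be the orthogonal projection onto a unit vector $v\in\C^m$. Let $r$ be the standard $r$-matrix of $\lie{so}(v^\perp)$. Since $pap=0$ for $a\in\g$, the trivector $Y(r)$ is a non-zero multiple of
\[\tr\bigl((1-p)a(1-p)b(1-p)c\bigr)=\tfrac16\Psi(B_{1-3p})(a,b,c).\]
It is not invariant, since $\lie{so}(v^\perp)$ is not an ideal. In case (3), $ab+ba=0$ for $a\in\n_2$ and $b\in\kk^\perp$, which gives \eqref{suffices}. In case (4), $\kk^\perp$ has a basis $w\wedge u_i$ with $w,u_1,\dots,u_{m-1}$ orthonormal. Any product of three distinct basis elements is zero, so $s_3$ vanishes on $\kk^\perp$.

\emph{Cases (5) and (6).} We choose $\kk$ so that it is normalized by $\lie b$. A lowest weight vector that vanishes on $\kk^\perp$ then lies in $\K(\kk)$.

For $\lie{sl}_m$ with $m\geq4$, take $r=t\wedge e_{m1}+e_{m2}\wedge e_{m3}$ with generic $t\in\lie t$. Then $Y(r)$ is a non-zero multiple of the lowest weight vector $e_{m1}\wedge e_{m2}\wedge e_{m3}$. It vanishes on $\kk^\perp$ because $e_{m3}\in\kk$.

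In the other two cases, $\kk$ is spanned by some $z\in\lie t$ and two positive root vectors. Let $x_1,x_2$ be the opposite root vectors, with roots $\beta_1,\beta_2$. Then $z\wedge x_1\wedge x_2$ is a lowest weight vector vanishing on $\kk^\perp$. For $r=t_1\wedge x_1+t_2\wedge x_2$ with $t_i\in\lie t$, the trivector $Y(r)$ is a non-zero multiple of
\[(\beta_2(t_1)t_2-\beta_1(t_2)t_1)\wedge x_1\wedge x_2.\]
Choose $\beta_2(t_1)=1$, $\beta_1(t_1)=1-\beta_1(z)$ and $t_2=t_1+z$.

\emph{Case (7).} Let $e,f,h$ be a standard basis of $\s$, and let $y\neq0$ lie in another simple ideal. For $r=h\wedge e+f\wedge y$, the trivector $Y(r)$ is a non-zero multiple of $e\wedge f\wedge y$. It lies in $\wedge^2\s\wedge\g\subseteq\K(\kk)$.
\end{proof}

\subsection{Proof of the classification}\label{sub:end}
\begin{proof}[Proof of Theorem \ref{classification}]
Proposition \ref{examples} and Lemma \ref{reduction} show that (b) implies (a), and give the statement about $H$. For the rest it suffices, by Lemma \ref{reduction} and complexification, to prove the following: if $\g$ is complex, $\kk$ is not large and $Y(r)'\in\K(\kk)$, then $Y(r)'=0$. This is clear for $\g=\lie{sl}_2$, so we exclude that case.

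Let the $\s_i$ be the simple ideals of $\g$, and put $\kk_i=\kk\cap\s_i$. A bar denotes the image in $\wedge(\g/\kk)$. If $\s_i$ has rank $\geq2$, Proposition \ref{simple} shows that the submodule $\K(\kk_i)$ of $\wedge^3\s_i$ lies in $\E$, so its non-zero weights are roots. In all cases $\dim\bar\s_i\geq2$. We note that
\begin{equation}\label{dagger}
\bar\s_k\subseteq\bar\s_i\text{ with }i\neq k\quad\Longrightarrow\quad\kk_k=0\text{ and }\dim\bar\s_k\geq3.
\end{equation}
Indeed, $\kk$ then projects onto $\s_k$, so $\kk_k$ is a proper ideal of $\s_k$.

We claim that $\K(\kk)$ has no irreducible submodule $M$ on which two or more of the $\s_i$ act non-trivially. Such an $M$ has one of three forms, and satisfies $\overline M=0$.

\emph{$M=\s_i\wedge\s_k\wedge\s_l$.} Since each image has dimension at least two, $\overline M=0$ forces the three images to be one and the same plane. This contradicts \eqref{dagger}.

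\emph{$M=M'\wedge\s_k$ with $M'\subseteq\wedge^2\s_i$ irreducible.} A non-zero element of $\overline{M'}$ would be divisible by every vector of $\bar\s_k$. Then $\bar\s_k$ would be a plane in $\bar\s_i$, against \eqref{dagger}. So $\overline{M'}=0$. This forces $\s_i\neq\lie{sl}_2$ and $M'\wedge\s_i\subseteq\K(\kk_i)$. A highest weight vector of $M'$ has weight at least $\theta$, and its product with some positive root vector is non-zero. The weight of this product is not a root, a contradiction.

\emph{$M$ is spanned by the $\dd x\wedge y+\lambda\,x\wedge\dd y$ with $x\in\s_i$, $y\in\s_k$, for a fixed $\lambda\neq0$.} Suppose first that $\bar\s_i=\bar\s_k$. By \eqref{dagger}, $\kk$ contains the graph of an isomorphism $\s_i\to\s_k$, and $\kk_i=0$. Multiplying the relation $\overline M=0$ by $\bar x$ gives $x\wedge\dd x\wedge\s_i=0$. But $x\wedge\dd x\neq0$ whenever $\langle x,x\rangle\neq0$. So $\dim\s_i=3$, and $\kk$ contains $\lie{so}_3\subseteq\lie{so}_4$. This is excluded.

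We may thus assume that $\bar\s_k\not\subseteq\bar\s_i$. Contract the relation with a linear form that vanishes on $\bar\s_i$ but not on $\bar\s_k$. We find $w\in\bar\s_k$ with
\[\overline{\dd x}=\bar x\wedge w\quad\text{for all }x\in\s_i,\]
and this implies $w\in\bar\s_i$. The relation now reads $\bar x\wedge(w\wedge\bar y+\lambda\overline{\dd y})=0$. The second factor must vanish, since otherwise $\bar\s_i$ would be a plane in $\bar\s_k$. Hence $\overline{\dd y}=\lambda\inv\bar y\wedge w$.

In particular, $\bar x\wedge\overline{\dd x}=0$ for all $x$ in either ideal. In rank $\geq2$, the vector $e_\theta\wedge\dd e_\theta$ is non-zero of weight $2\theta$, so both ideals are $\lie{sl}_2$. In $\lie{sl}_2$, $x\wedge\dd x$ vanishes only for nilpotent $x$. It follows that $\kk_i$ and $\kk_k$ are lines. Their generators satisfy $\overline{\dd x}=0$, hence $x\wedge\dd x=0$, so they are nilpotent.

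Finally $w\neq0$, because $\overline{\dd\s_i}=\wedge^2\bar\s_i\neq0$. Therefore $\kk\cap(\s_i\oplus\s_k)$ has dimension at least three. It normalizes $\kk_i$ and $\kk_k$, so it contains a subalgebra (6). This contradiction proves the claim.

By the claim, $Y(r)'$ lies in $\bigoplus_i\K(\kk_i)$. Its component in $\wedge^3\s_i$ is $Y(r_i)'$, where $r_i$ is the projection of $r$ to $\wedge^2\s_i$. This component vanishes trivially if $\s_i=\lie{sl}_2$, and by Lemma \ref{bianchi} otherwise.
\end{proof}

\begin{proof}[Proof of Corollary \ref{compact}]
Assume (a). Then $\kk_\C$ is large. Each subalgebra of Definition \ref{large} other than (4) contains the nilradical of a proper parabolic subalgebra of a simple ideal. If $\kk_\C$ contained such a nilradical, it would contain its complex conjugate. That is an opposite nilradical, and the two generate the ideal, contrary to the hypothesis.

So we are in case (4). Since $\lie{so}_{m-1}$ is maximal and self-normalizing in $\s=\lie{so}_m$, it is both the intersection of $\kk_\C$ with $\s$ and the projection of $\kk_\C$ to $\s$. This gives the splitting.

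Conversely, the element $r$ used for (4) in Proposition \ref{examples} can be chosen real: take the standard $r$-matrix of the compact Lie algebra $\lie{so}(m-1)$ \citep{LW90}. Lemma \ref{reduction} then gives (a).
\end{proof}

\end{document}
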